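\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dens}{\mathrm{d}}
\newcommand{\ud}{\overline{\mathrm{d}}}
\newcommand{\ld}{\underline{\mathrm{d}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator*{\avg}{avg}
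\DeclareMathOperator{\Mean}{\mathsf{M}}
\newcommand{\Erdos}{Erd\H{o}s}
\newcommand{\Folner}{F\o{}lner}

\title{Infinite product sets in large subsets of arbitrary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the \Erdos{} sumset theorem without amenability. In any countable group, a set that is visited with positive frequency by a random walk generating an infinite subgroup contains a product $BC$ of two infinite sets. This includes the theorem of Moreira, Richter and Robertson for amenable groups. We also show that, in a non-elementary hyperbolic group, every set of positive upper density along balls contains such a product. The latter result is sharp in two ways: it fails for three factors in free groups, and it fails for two factors in some finitely generated non-amenable groups. Both theorems come from one statement about stationary random subsets of $\Z^2$, whose proof is elementary and uses no decomposition into structured and pseudorandom parts.
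\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\Erdos{} conjectured that every set of natural numbers with positive upper density contains the sum of two infinite sets. Di Nasso, Goldbring, Jin, Leth, Lupini and Mahlburg \cite{DGJLLM} proved this for densities above $1/2$. The full conjecture was settled by Moreira, Richter and Robertson, whose argument applies to all amenable groups.

\begin{theorem}[{\cite[Theorem 1.3]{MRR}}]\label{thm:MRR}
Let $\Phi=(\Phi_N)_{N\in\N}$ be a two-sided \Folner{} sequence in a countably infinite group $G$. If $A\subset G$ satisfies
\[
\ud_\Phi(A):=\limsup_{N\to\infty}\frac{|A\cap\Phi_N|}{|\Phi_N|}>0,
\]
then there are infinite sets $B,C\subset G$ with $BC:=\{bc\colon b\in B,\ c\in C\}\subset A$.
\end{theorem}

This theorem has been developed in many directions. Shorter proofs were found by Host \cite{Host} and by Kra, Moreira, Richter and Robertson \cite{KMRRshort}, and a model-theoretic approach appears in \cite{MP}. Sums of $k$ infinite sets were obtained in $\N$ in \cite{KMRR1}, and recently in every countable abelian group \cite{AJS,LS}. For sums of distinct elements of a single infinite set see \cite{KMRR2,KMRR3,AJS}, and for a non-commutative version see \cite{CM}. The survey \cite{KMRRsurvey} collects many further problems.

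A recurring theme is to decide which groups, and which ways of measuring size in them, force a given infinite pattern. For the unrestricted sumset $B+B$ in abelian groups this was carried out by Charamaras, Kousek, Mountakis and Radi\'c \cite{CKMR}, following \cite{KR} (see also \cite{Kousek}). In their results the choice of averaging sequence is decisive. All the density theorems just mentioned, however, concern densities that are invariant under translation, and so they are confined to amenable groups. We know of no earlier theorem of this type in a non-amenable group, even in a free group.

The purpose of this article is to remove that restriction for the pattern $BC$. There are two standard ways to measure subsets of a general group: by a random walk, and by balls in a word metric. We treat both. For a sequence $p\colon\N\to[0,1]$, put
\[
\dens^*(p)=\limsup_{L\to\infty}\ \sup_{M\geq0}\ \frac1L\sum_{n=M+1}^{M+L}p(n).
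\]

\begin{definition}\label{def:density}
Let $\mu$ be a probability measure on a countable group $G$, with convolution powers $\mu^{*n}$. The \emph{upper $\mu$-density} of $A\subset G$ is
\[
\dens^*_\mu(A)=\dens^*\big(n\mapsto\mu^{*n}(A)\big).
\]
\end{definition}

Densities of this kind were used by Furstenberg and Glasner \cite{FG} to study finite patterns, and by Bj\"orklund and Fish \cite{BF} to study products of two large sets. The following examples indicate the scope of the definition.
\begin{itemize}
\item If $G=\Z$ and $\mu$ is the point mass at $1$, then $\dens_\mu^*(A)$ is the upper Banach density of $A\cap\N$.
\item If $G$, $\Phi$ and $A$ are as in Theorem \ref{thm:MRR}, then $\dens^*_\mu(A)>0$ for a suitable $\mu$ (Proposition \ref{prop:folner}).
\item Let $G$ be free on $x,y$ and let $\mu$ be uniform on $\{x^{\pm1},y^{\pm1}\}$. The set $A$ of reduced words beginning with $x$ has $\dens^*_\mu(A)=1/4$, whereas $\dens^*_\mu(x^{-1}A)=3/4$.
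\end{itemize}
Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $G$ be a countable group and let $\mu$ be a probability measure on $G$ whose support generates an infinite subgroup. If $A\subset G$ satisfies $\dens^*_\mu(A)>0$, then there are infinite sets $B,C\subset G$ with $BC\subset A$.

Moreover, if $(g_i)_{i\in\Z}$ are independent with law $\mu$, then almost surely one can take
\[
B\subset\{g_{-n}\cdots g_{-2}g_{-1}\colon n\in\N\}\quad\text{and}\quad C\subset\{g_0g_1\cdots g_{n-1}\colon n\in\N\}.
\]
\end{theorem}

No symmetry or moment condition is placed on $\mu$. By the second example above, Theorem \ref{thm:main} contains Theorem \ref{thm:MRR}. It also has a version for semigroups, which gives a sumset theorem for dense sets of words (Corollary \ref{cor:words}).

We turn to balls. Given a finite symmetric generating set of $G$, let $|g|$ denote word length, let $G_n=\{g\colon|g|\leq n\}$, and put
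\[
\ud(A)=\limsup_{n\to\infty}\frac{|A\cap G_n|}{|G_n|}.
\]
This density behaves quite differently from the previous one. In a free group, a single sphere makes up most of a ball. A set with $\ud(A)>0$ may therefore be supported on spheres whose radii are as sparse as we like, and then any product set inside $A$ must involve precisely arranged cancellation between its factors.

\begin{theorem}\label{thm:hyp}
Let $G$ be a non-elementary hyperbolic group, with any finite symmetric generating set. If $A\subset G$ satisfies $\ud(A)>0$, then there are infinite sets $B,C\subset G$ with $BC\subset A$.
\end{theorem}

Our last result shows that Theorem \ref{thm:hyp} extends neither to more factors nor to all finitely generated groups.

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item\label{sharp:three} In a free group of finite rank at least $2$, with its standard generators, there is a set $A$ with $\ud(A)\geq2/3$ that contains no product $B_1B_2B_3$ with $B_1,B_3$ infinite and $|B_2|\geq2$.
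\item\label{sharp:two} There are a non-amenable group, a finite symmetric generating set for it, and a set $A$ with $\ud(A)\geq1/16$ that contains no product of two infinite sets.
\end{enumerate}
\end{theorem}

The table compares these results with the abelian case.

\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
Group & Density & Two factors & Three factors\\ \hline
abelian & \Folner{} sequence & yes \cite{MRR} & yes \cite{KMRR1,AJS,LS}\\ \hline
arbitrary & random walk & yes & Question \ref{q:k}\\ \hline
hyperbolic & balls & yes & no in free groups\\ \hline
finitely generated & balls & not in general & not in general\\ \hline
\end{tabular}
\end{center}

The proofs in \cite{MRR,Host,KMRRshort} split the indicator function of $A$ into an almost periodic part and a pseudorandom part, using an invariant density. We make no such splitting. In Section \ref{sec:translation} we record the pairs $(l,r)$ for which $g_l\cdots g_{r-1}\in A$. This gives a random subset of $\Z^2$ that is invariant in law under diagonal shifts, and Theorem \ref{thm:stationary} finds an infinite Cartesian product in any such set of positive density. That theorem is proved in Section \ref{sec:proof} from the Cauchy--Schwarz inequality, a maximal inequality and compactness. When the random set is deterministic, Section \ref{sec:proof} is an elementary proof of the original conjecture of \Erdos{}.

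In Section \ref{sec:hyp} we prove Theorem \ref{thm:hyp} by building a stationary sequence of group elements whose products spread over prescribed balls. The idea of trading balls in a hyperbolic group for horospheres, by means of the Maharam extension of the boundary action, is taken from Bowen and Nevo \cite{BN}. Theorem \ref{thm:sharp} is proved in Section \ref{sec:sharp}.

We close the introduction with three problems that we leave open.

\begin{question}\label{q:k}
Under the hypotheses of Theorem \ref{thm:main}, does $A$ contain a product $B_1\cdots B_k$ of $k$ infinite sets for every $k$?
\end{question}

\begin{question}
For which finitely generated groups does the conclusion of Theorem \ref{thm:hyp} hold? Does it hold in every acylindrically hyperbolic group?
\end{question}

The third problem asks for a non-amenable counterpart of the thresholds in \cite{KR,CKMR}.

\begin{question}
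For the simple random walk on a free group, is there $c<1$ such that every set $A$ with $\liminf_{n}\mu^{*n}(A)>c$ contains $BB$ for some infinite set $B$?
\end{question}

\vspace{2mm}
\noindent\textbf{Notational conventions.}
We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$, and $e$ for the identity of a group. Intervals consist of integers unless stated otherwise, and $I<I'$ means $\max I<\min I'$. The average over a finite set $I$ is denoted by $\avg_{n\in I}$. For $S\subset\N$ we put $S|_m=S\cap[1,m]$.

\section{Translation of Theorem \ref{thm:main} to a statement about stationary sets}\label{sec:translation}

We first state the result on random subsets of $\Z^2$ and derive from it a criterion for product sets in semigroups. We then deduce Theorem \ref{thm:main} and check that it contains Theorem \ref{thm:MRR}.

\subsection{Stationary subsets of the plane}

Let $\Omega$ be the set of all subsets of $\Z^2$, a compact metrizable space in the product topology. Define $T\colon\Omega\to\Omega$ by $TR=R-(1,1)$, and let
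\[
\cG=\{R\in\Omega\colon(-B)\times C\subset R\text{ for some infinite }B,C\subset\N\}.
\]
The set $\cG$ is $T$-invariant. It is the projection of a Borel set, and so it is measurable for the completion of any Borel probability measure \cite[Theorem 21.10]{Kechris}.

\begin{theorem}\label{thm:stationary}
Let $\P$ be a $T$-invariant Borel probability measure on $\Omega$, and let $p(n)=\P\big((0,n)\in R\big)$. Then $\P(\cG)\geq\dens^*(p)$.
\end{theorem}

The proof is given in Section \ref{sec:proof}. All our applications go through the next proposition.

\begin{proposition}\label{prop:sequence}
Let $S$ be a countable semigroup, let $(g_i)_{i\in\Z}$ be a stationary sequence of $S$-valued random variables, and let $A\subset S$ and $\delta>0$. Suppose that
\begin{equation}\label{eq:essential}
\dens^*\big(n\mapsto\P(g_0\cdots g_{n-1}\in A\setminus F)\big)\geq\delta\quad\text{for every finite }F\subset S.
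\end{equation}
Then with probability at least $\delta$ there are infinite sets
\[
B\subset\{g_{-n}\cdots g_{-1}\colon n\in\N\},\qquad C\subset\{g_0\cdots g_{n-1}\colon n\in\N\}
\]
with $BC\subset A$. If the sequence is ergodic, this holds almost surely.
\end{proposition}

\begin{proof}
Let $F_1\subset F_2\subset\cdots$ be finite sets with union $S$. Removing a bounded initial segment from a long interval has a negligible effect on an average. Hence we can choose intervals $I_1<I_2<\cdots$ in $\N$ with $|I_N|\to\infty$ and
\[
\avg_{n\in I_N}\P(g_0\cdots g_{n-1}\in A\setminus F_N)\geq\delta-1/N.
\]
Let $R$ consist of the pairs $(l,r)$ such that, for some $N$, we have $r-l\in I_N$ and $g_l\cdots g_{r-1}\in A\setminus F_N$. The law of $R$ is $T$-invariant, so Theorem \ref{thm:stationary} gives $\P(R\in\cG)\geq\delta$. The event $\{R\in\cG\}$ is shift invariant, so it has probability $1$ in the ergodic case.

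Suppose that $(-B_0)\times C_0\subset R$ with $B_0,C_0\subset\N$ infinite. Put
\[
B=\{g_{-b}\cdots g_{-1}\colon b\in B_0\},\qquad C=\{g_0\cdots g_{c-1}\colon c\in C_0\}.
\]
Then $BC\subset A$. For fixed $c\in C_0$, the product $(g_{-b}\cdots g_{-1})(g_0\cdots g_{c-1})$ leaves every $F_N$ as $b\to\infty$ in $B_0$. Thus $B$ is infinite, and for the same reason so is $C$.
\end{proof}

\subsection{Random walks and words}

\begin{proof}[Proof that Theorem \ref{thm:stationary} implies Theorem \ref{thm:main}]
An independent sequence with law $\mu$ is stationary and ergodic. By Proposition \ref{prop:sequence}, it is enough to show that $\dens^*_\mu(F)=0$ for every finite set $F\subset G$.

The operator $Pf=\mu*f$ is a contraction of $\ell^2(G)$. If $Pf=f$, then by strict convexity of the norm, $f$ is fixed by left translation by each element of the support of $\mu$. These elements generate an infinite subgroup, so $f=0$. The mean ergodic theorem now gives
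\[
\sup_{M\geq0}\Big\|\frac1L\sum_{n=M+1}^{M+L}\mu^{*n}\Big\|_2\leq\Big\|\frac1L\sum_{n=1}^{L}P^n1_{\{e\}}\Big\|_2\xrightarrow{L\to\infty}0,
\]
which proves the claim.
\end{proof}

Taking independent uniform letters in Proposition \ref{prop:sequence}, we obtain the following. For a one-letter alphabet it is the \Erdos{} sumset conjecture.

\begin{corollary}\label{cor:words}
Let $A$ be a set of words over a finite alphabet $\Sigma$, and suppose that $\dens^*\big(n\mapsto|A\cap\Sigma^n|/|\Sigma|^n\big)>0$. Then there are infinite sets of words $B,C$ such that every concatenation $bc$ with $b\in B$ and $c\in C$ lies in $A$.
\end{corollary}

\subsection{\Folner{} densities as random walk densities}

Here, and again in Section \ref{sec:hyp}, we mix steps of very different sizes, as in the construction of Kaimanovich and Vershik \cite{KV}. Let $(\kappa_i)$ be independent \emph{levels} with $\P(\kappa_i=k)=2^{-k}$ for $k\in\N$. Let $\mathcal{E}_{k,n}$ be the event that exactly one of $\kappa_0,\dots,\kappa_{n-1}$ equals $k$ and all the others are smaller. If $k$ is large and $2^k<n\leq2^{k+1}$, then
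\begin{equation}\label{eq:levels}
\P(\mathcal{E}_{k,n})=n2^{-k}(1-2^{1-k})^{n-1}\geq(1-2^{1-k})^{2^{k+1}}\geq\frac1{60},
\end{equation}
since the last power tends to $\exp(-4)$.

\begin{proposition}\label{prop:folner}
Let $\Phi$ be a two-sided \Folner{} sequence in a countably infinite group $G$, and let $A\subset G$. There is a probability measure $\mu$ on $G$ with infinite support such that $\dens^*_\mu(A)\geq\ud_\Phi(A)/60$.
\end{proposition}

\begin{proof}
Choose a subsequence $(\Psi_k)$ of $\Phi$ along which the density of $A$ tends to $\ud_\Phi(A)$. We may also require that $|u\Psi_kv\,\triangle\,\Psi_k|\leq|\Psi_k|/k$ whenever $u$ and $v$ are products of at most $2^{k+1}$ elements of $\Psi_1\cup\dots\cup\Psi_{k-1}$. Given the levels, choose the $g_i$ independently, with $g_i$ uniform in $\Psi_{\kappa_i}$. The $g_i$ are then independent with a common law $\mu$, whose support is infinite because $|\Psi_k|\to\infty$.

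Let $2^k<n\leq2^{k+1}$. Condition on levels for which $\mathcal{E}_{k,n}$ occurs, and on all the steps of level less than $k$. Then $g_0\cdots g_{n-1}$ is uniform on a set $u\Psi_kv$ as above, so it lies in $A$ with probability at least $|A\cap\Psi_k|/|\Psi_k|-1/k$. The result follows from \eqref{eq:levels}.
\end{proof}

\section{The proof of Theorem \ref{thm:stationary}}\label{sec:proof}

Fix $\P$ and $p$ as in the theorem, and assume that $\delta:=\dens^*(p)>0$. Choose intervals $I_1<I_2<\cdots$ in $\N$ with $|I_N|\to\infty$ and $\avg_{n\in I_N}p(n)\to\delta$. Everything below remains valid if we pass to a subsequence of these intervals.

By a \emph{stationary set} we mean a Borel map $X\colon\Omega\to\Omega$ that commutes with $T$. We regard $X=X(R)$ as a random subset of $\Z^2$. Put $p_X(n)=\P((0,n)\in X)$, so that $\P((l,r)\in X)=p_X(r-l)$, and put
\[
\ld(X)=\liminf_{N\to\infty}\ \avg_{n\in I_N}p_X(n),\qquad\ud(X)=\limsup_{N\to\infty}\ \avg_{n\in I_N}p_X(n).
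\]

The proof has three steps. In Section \ref{sec:boxes} we find long finite products whose coordinates grow alternately on the two sides. In Section \ref{sec:origin} we show that, after moving the origin, such a product contains three coordinates that are in good position with respect to any given colouring and any given small exceptional set. In Section \ref{sec:compact} we choose the colouring and the exceptional set so that these triples yield an infinite product in the limit.

\subsection{Finite products with alternating scales}\label{sec:boxes}

The first lemma is a variant of the usual construction of Hilbert cubes by repeated use of the Cauchy--Schwarz inequality.

\begin{lemma}\label{lem:boxes}
Let $X$ be a stationary set with $\ld(X)>0$, let $n\in\N$, and let $\psi\colon\N\to\N$ be any function. There are positive integers $a_0<a_1<\dots<a_{2n}$, with $a_i\geq\psi(a_{i-1})$ for $1\leq i\leq 2n$, such that with positive probability
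\begin{equation}\label{eq:box}
\{0,-a_1,-a_3,\dots,-a_{2n-1}\}\times\{a_0,a_2,\dots,a_{2n}\}\subset X.
\end{equation}
\end{lemma}

\begin{proof}
Fix a non-principal ultrafilter on $\N$. For bounded $f\colon\Z\to\R$, let $\Mean_af(a)$ be the limit of $\avg_{a\in I_N}f(a)$ along this ultrafilter. This is a translation invariant mean. If $f\geq0$ and $\Mean_af(a)>0$, then $f(a)>0$ for arbitrarily large $a$. In an iterated mean, the innermost mean is taken first.

Let $w=(w_1,\dots,w_k)$ be a sequence of signs. For $l,r\in\Z$ and $\mathbf a=(a_1,\dots,a_k)\in\Z^k$, let $E_w(l,r;\mathbf a)$ be the event
\[
\big(\{l\}\cup\{-a_i\colon w_i=-\}\big)\times\big(\{r\}\cup\{a_i\colon w_i=+\}\big)\subset X,
\]
and put
\[
\Gamma_w(l,r)=\Mean_{a_1}\cdots\Mean_{a_k}\P\big(E_w(l,r;\mathbf a)\big).
\]
Shifting all the points by the same integer does not change the probability, and the resulting shift of each $a_i$ is absorbed by its mean. Hence $\Gamma_w(l+j,r+j)=\Gamma_w(l,r)$ for all $j\in\Z$, and we may define
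\[
\gamma_w=\Mean_t\Gamma_w(0,t)=\Mean_t\Gamma_w(-t,0).
\]
For the empty sequence we have $\gamma_\emptyset\geq\ld(X)>0$. We claim that
\begin{equation}\label{eq:CS}
\gamma_w\geq\gamma_{w'}^2,\qquad\text{where }w'=(w_2,\dots,w_k).
\end{equation}

Write $\mathbf a'=(a_2,\dots,a_k)$. On bounded real functions of $(R,\mathbf a')$ that are Borel in $R$, consider the positive semidefinite form
\[
\langle f,f'\rangle=\Mean_{a_2}\cdots\Mean_{a_k}\E[ff'],
\]
and let $\mathcal H$ be the associated Hilbert space. Let $v_t\in\mathcal H$ be the indicator of $E_{w'}(0,t;\mathbf a')$ if $w_1=+$, and of $E_{w'}(-t,0;\mathbf a')$ if $w_1=-$. Then $v_tv_{a_1}$ is the indicator of $E_w(0,t;\mathbf a)$ in the first case, and of $E_w(-t,0;\mathbf a)$ in the second. In both cases,
\[
\gamma_w=\Mean_t\Mean_{a_1}\langle v_t,v_{a_1}\rangle\quad\text{and}\quad\gamma_{w'}=\Mean_t\langle v_t,1\rangle.
\]
By the Riesz representation theorem there is $v\in\mathcal H$ with $\langle v,f\rangle=\Mean_t\langle v_t,f\rangle$ for all $f\in\mathcal H$. Therefore
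\[
\gamma_w=\Mean_t\langle v_t,v\rangle=\|v\|^2\geq\langle v,1\rangle^2=\gamma_{w'}^2,
\]
which is \eqref{eq:CS}.

It follows that $\gamma_w>0$ for the sequence $w=(-,+,\dots,-,+)$ of length $2n$. Choose $a_0\in\N$ with $\Gamma_w(0,a_0)>0$. Then choose $a_1,\dots,a_{2n}$ in turn, each as large as required, so that the iterated mean over the remaining variables stays positive. At the end, the event \eqref{eq:box} has positive probability.
\end{proof}

\subsection{Moving the origin}\label{sec:origin}

We need the one-sided Hardy--Littlewood maximal inequality, in the following form.

\begin{lemma}\label{lem:maximal}
Let $S\subset\Z$, let $J$ be a finite interval, and let $t_0\in\N$. The number of $l\in J$ such that $|S\cap[l,l+t)|>t/4$ for some $1\leq t\leq t_0$ is at most $4(|S\cap J|+t_0)$.
\end{lemma}

\begin{proof}
Take the least such $l$ and a corresponding interval $[l,l+t)$. Then take the least such $l$ beyond that interval, and continue. The chosen intervals are disjoint and cover all the points being counted. More than a quarter of each lies in $S$, and together they contain fewer than $t_0$ points outside $J$.
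\end{proof}

The next proposition is the heart of the proof.

\begin{proposition}\label{prop:triple}
Let $Z$ be a stationary set with $\ud(Z)\leq\delta/16$, let $q\in\N$, and let $\varphi\colon\N_0\to\N$ be non-decreasing. For each $R\in\Omega$, let $\chi_R$ be a colouring of $\N$ with at most $q$ colours. Then there are $R\in\Omega$ and $b,c,b'\in\N$ such that
\begin{enumerate}[(i)]
\item\label{tr:edges} $(-b,c)\in R$ and $(-b',c)\in R$;
\item\label{tr:good} $(0,c)\notin Z(R)$ and $(-b',0)\notin Z(R)$;
\item\label{tr:colour} $\chi_R(b)=\chi_R(b')$;
\item\label{tr:growth} $b\geq\varphi(0)$, $c\geq\varphi(b)$ and $b'\geq\varphi(c)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $t_N=\lfloor|I_N|^{1/2}\rfloor$. Let $X(R)$ be the set of pairs $(l,r)\in R$ such that $r-l\in I_N$ for some $N$ and, for every $1\leq t\leq t_N$,
\begin{align}
|\{j\in[l,l+t)\colon(j,r)\in Z(R)\}|&\leq t/4,\label{eq:left}\\
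|\{j\in(r-t,r]\colon(l,j)\in Z(R)\}|&\leq t/4.\label{eq:right}
\end{align}
This is a stationary set. Apply Lemma \ref{lem:maximal} with $S=\{j\colon(j,0)\in Z(R)\}$ and $J=-I_N$, and take expectations. The probability that the pair $(-n,0)$ violates \eqref{eq:left} for some $t\leq t_N$, averaged over $n\in I_N$, is at most
\[
4\avg_{n\in I_N}p_Z(n)+\frac{4t_N}{|I_N|}.
\]
By reflection, the same bound holds for \eqref{eq:right}. Thus $\ld(X)\geq\delta-8\,\ud(Z)\geq\delta/2$.

Choose $\psi\colon\N\to\N$ so that $\psi(x)\geq x+\varphi(2x)$, and so that $t_N>x$ whenever $\max I_N\geq\psi(x)$. Apply Lemma \ref{lem:boxes} to $X$ with this $\psi$ and with $n=2q+2$. Fix $R_0\in\Omega$ for which \eqref{eq:box} holds.

Let $1\leq i\leq n$. The pairs $(0,a_{2i})$ and $(-a_{2i-1},a_0)$ belong to $X(R_0)$, and in each of them the coordinates differ by at least $a_1\geq\psi(a_0)$. We may therefore take $t=a_0+1$ in \eqref{eq:left} for the first pair, and in \eqref{eq:right} for the second. In both cases $j$ ranges over the same interval $[0,a_0]$. We conclude that at least half of the integers $j\in[0,a_0]$ satisfy
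\begin{equation}\label{eq:goodindex}
(j,a_{2i})\notin Z(R_0)\quad\text{and}\quad(-a_{2i-1},j)\notin Z(R_0).
\end{equation}
By averaging, there is a single $j\in[0,a_0]$ for which \eqref{eq:goodindex} holds for at least $n/2=q+1$ indices $i$.

Put $R=T^jR_0$, $b_i=a_{2i-1}+j$ and $c_i=a_{2i}-j$. Among those $q+1$ indices there are two, say $i<i'$, with $\chi_R(b_i)=\chi_R(b_{i'})$. We take $b=b_i$, $c=c_i$ and $b'=b_{i'}$, so that \eqref{tr:colour} holds. Property \eqref{tr:edges} follows from \eqref{eq:box}, since $X(R_0)\subset R_0$. Property \eqref{tr:good} follows from \eqref{eq:goodindex}, since $Z$ commutes with $T$. Finally,
\[
b\geq a_1\geq\varphi(0),\qquad c\geq a_{2i}-a_0\geq\varphi(2a_{2i-1})\geq\varphi(b),\qquad b'\geq a_{2i+1}\geq\varphi(c),
\]
which is \eqref{tr:growth}.
\end{proof}

\subsection{Passing to an infinite product}\label{sec:compact}

For $R\in\Omega$ and $b,c\in\N$, write
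\[
\row_R(b)=\{c'\in\N\colon(-b,c')\in R\},\qquad\col_R(c)=\{b'\in\N\colon(-b',c)\in R\}.
\]
Given $\xi,\eta\subset\N$ and $m\leq L$, we say that $(R,\xi,\eta)$ is \emph{$(m,L)$-linked} if there are $b\in\eta\cap[m,L]$ and $c\in\xi\cap[m,L]$ with
\[
\row_R(b)|_m=\xi|_m\quad\text{and}\quad\col_R(c)|_m=\eta|_m.
\]
This condition involves only finitely many coordinates of $R$, $\xi$ and $\eta$. The following criterion is a form of the ultrafilter reformulation in \cite{MRR} and of the \Erdos{} cubes of \cite{KMRR1}.

\begin{lemma}\label{lem:greedy}
Suppose that for each $m\in\N$ the triple $(R,\xi,\eta)$ is $(m,L)$-linked for some $L$. Then $R\in\cG$.
\end{lemma}

\begin{proof}
We choose $b_1<c_1<b_2<c_2<\cdots$ with $b_i\in\eta$ and $c_i\in\xi$. Each term is supplied by the hypothesis, applied with $m$ larger than all earlier terms. If $i<j$, then $c_i\in\row_R(b_j)$, because $\row_R(b_j)$ agrees with $\xi$ at all earlier terms. Similarly $b_i\in\col_R(c_j)$ if $i\leq j$. So $(-b_i,c_j)\in R$ for all $i$ and $j$.
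\end{proof}

We shall obtain such a triple as a limit. For that to work, the bound $L$ must depend on $m$ alone, and the exceptional set is designed to ensure this.

\begin{proof}[Proof of Theorem \ref{thm:stationary}]
We first show that every compact set $K\subset\Omega$ with $\P(K)\geq1-\delta/32$ meets $\cG$.

For $m\leq L$ and $n\in\N$, consider the following families of subsets of $[1,m]$:
\begin{align*}
\cS_m^L(R,n)&=\big\{\row_R(b)|_m\colon b\in\col_R(n)\cap[m,L]\big\},\\
\cT_m^L(R,n)&=\big\{\col_R(c)|_m\colon c\in\row_R(n)\cap[m,L]\big\}.
\end{align*}
They increase with $L$, and each has at most $2^m$ members. After passing to a subsequence of the intervals, we may assume that the limit
\[
s(m,L)=\lim_{N\to\infty}\ \avg_{n\in I_N}\E\big[|\cS_m^L(R,n)|+|\cT_m^L(R,n)|\big]
\]
exists for all $m\leq L$. It is bounded and non-decreasing in $L$. So for each $m$ we can fix $L_m\geq m$ such that
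\begin{equation}\label{eq:saturate}
s(m,L)-s(m,L_m)\leq2^{-m}\delta/32\qquad\text{for all }L\geq L_m.
\end{equation}

\emph{Claim. For every $M\in\N$ there is a triple $(R_M,\xi_M,\eta_M)$ with $R_M\in K$ that is $(m,L_m)$-linked for all $m\leq M$.}

Fix $M$, and put $L_*=\max_{m\leq M}L_m$. For $L\geq L_*$ let
\begin{align*}
U_n^L&=\{R\colon\cS_m^L(R,n)\neq\cS_m^{L_m}(R,n)\text{ for some }m\leq M\},\\
V_n^L&=\{R\colon\cT_m^L(R,n)\neq\cT_m^{L_m}(R,n)\text{ for some }m\leq M\}.
\end{align*}
A strict inclusion increases cardinality by at least $1$. Hence \eqref{eq:saturate} gives, for each fixed $L\geq L_*$,
\[
\limsup_{N\to\infty}\ \avg_{n\in I_N}\big(\P(U_n^L)+\P(V_n^L)\big)\leq\delta/32.
\]
The same inequality then holds with $L$ replaced by $\Lambda_N$, for a sequence of integers $\Lambda_N\geq L_*$ that tends to infinity slowly enough.

Define a stationary set $Z$ by declaring that $(u,v)\notin Z(R)$ exactly when $v-u\in I_N$ for some $N$ and
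\[
T^uR\in K\setminus U_{v-u}^{\Lambda_N},\qquad T^vR\notin V_{v-u}^{\Lambda_N}.
\]
Then $\ud(Z)\leq\delta/32+\delta/32=\delta/16$. Choose a non-decreasing function $\varphi\geq M$ such that $\Lambda_N\geq x$ whenever $\max I_N\geq\varphi(x)$, and use the colouring $\chi_R(b)=\row_R(b)|_M$. Let $R,b,c,b'$ be given by Proposition \ref{prop:triple}, and put
\[
R_M=R,\qquad\xi_M=\row_R(b'),\qquad\eta_M=\col_R(c).
\]

Let $m\leq M$. Since $(0,c)\notin Z(R)$, we have $c\in I_N$ for some $N$, and $R\in K\setminus U_c^{\Lambda_N}$. Also $b\in\col_R(c)$ by \eqref{tr:edges}, and $m\leq b\leq\Lambda_N$ by \eqref{tr:growth}. Together with \eqref{tr:colour}, this gives
\[
\xi_M|_m=\row_R(b)|_m\in\cS_m^{\Lambda_N}(R,c)=\cS_m^{L_m}(R,c).
\]
Since $(-b',0)\notin Z(R)$, we have $b'\in I_{N'}$ for some $N'$, and $R\notin V_{b'}^{\Lambda_{N'}}$. Also $c\in\row_R(b')$ and $m\leq c\leq\Lambda_{N'}$, so
\[
\eta_M|_m=\col_R(c)|_m\in\cT_m^{\Lambda_{N'}}(R,b')=\cT_m^{L_m}(R,b').
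\]
These two displays say precisely that $(R_M,\xi_M,\eta_M)$ is $(m,L_m)$-linked. The claim follows.

By compactness, the triples $(R_M,\xi_M,\eta_M)$ have a subsequential limit $(R,\xi,\eta)$ with $R\in K$. Being $(m,L_m)$-linked is a closed condition, so the limit satisfies it for every $m$. By Lemma \ref{lem:greedy}, we have $R\in K\cap\cG$.

If $\cG$ were null, inner regularity would give a compact set $K$ disjoint from $\cG$ with $\P(K)\geq1-\delta/32$. We have therefore shown that $\P(\cG)>0$ for every invariant measure with $\dens^*(p)>0$.

Finally, suppose that $\P(\cG)<\delta$. Conditioning $\P$ on the complement of $\cG$ gives a $T$-invariant probability measure $\P'$ with $\P'(\cG)=0$. The corresponding sequence $p'$ satisfies $p'\geq p-\P(\cG)$, so $\dens^*(p')>0$. This contradicts the previous paragraph.
\end{proof}

\section{The proof of Theorem \ref{thm:hyp}: balls in hyperbolic groups}\label{sec:hyp}

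Throughout this section, $G$ is a non-elementary hyperbolic group with a fixed word metric. Implied constants depend only on $G$ and the metric unless indicated. We construct a stationary sequence to which Proposition \ref{prop:sequence} applies. Its steps stay near a horosphere, so that multiplying a long step by many short ones changes its length by only a bounded amount.

\subsection{A measure-preserving partial action}

The Gromov product $(g\,|\,h)=\frac12(|g|+|h|-|g^{-1}h|)$ extends to $G\cup\partial G$, and there is a constant $\theta$ such that
\begin{equation}\label{eq:gromov}
(x\,|\,z)\geq\min\{(x\,|\,y),(y\,|\,z)\}-\theta\qquad\text{for all }x,y,z\in G\cup\partial G.
\end{equation}
If $x$ lies on a geodesic from $e$ to $g$, then $(x\,|\,g)=|x|$. If it lies on a geodesic ray from $e$ to $\xi\in\partial G$, then $(x\,|\,\xi)=|x|+O(1)$. We use the basic properties of Patterson--Sullivan measures.

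\begin{theorem}[Coornaert \cite{Coornaert}]\label{thm:PS}
There are $\lambda>1$ and a Borel probability measure $\nu$ on $\partial G$ with the following properties.
\begin{enumerate}[(a)]
\item\label{PS:growth} We have $|G_n|\asymp\lambda^n$.
\item\label{PS:conformal} For each $g\in G$ the measure $g_*\nu$ is equivalent to $\nu$, and $D_g=dg_*\nu/d\nu$ satisfies $D_g(\xi)\asymp\lambda^{2(g\,|\,\xi)-|g|}$ for almost every $\xi$.
\item\label{PS:shadow} For each sufficiently large $s$, the shadows
\[
O_s(x)=\{\xi\in\partial G\colon(x\,|\,\xi)\geq|x|-s\}
\]
satisfy $\nu(O_s(x))\asymp_s\lambda^{-|x|}$ for all $x\in G$.
\end{enumerate}
\end{theorem}

The next lemma contains everything we need from the geometry.

\begin{lemma}\label{lem:action}
There are a measure-preserving action of $G$ on a standard $\sigma$-finite measure space $(\widetilde Y,m)$, a set $Y\subset\widetilde Y$ with $m(Y)=1$, and a constant $K_1\in\N$ such that the sets
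\[
G(y)=\{g\in G\colon g^{-1}y\in Y\},\qquad y\in Y,
\]
have the following properties.
\begin{enumerate}[(i)]
\item\label{act:ultra} If $g,h\in G(y)$, then $|g^{-1}h|\leq\max\{|g|,|h|\}+K_1$.
\item\label{act:count} We have $|G(y)\cap G_n|\ll\lambda^{n/2}$ for all $y\in Y$ and $n\in\N$.
\item\label{act:mass} We have $m(Y\cap gY)\gg\lambda^{-|g|/2}$ for all but finitely many $g\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first find $K>1$ such that, whenever $|g|$ is large enough,
\begin{equation}\label{eq:middle}
\nu\{\xi\colon K^{-1}\leq D_g(\xi)\leq K\}\gg\lambda^{-|g|/2}.
\end{equation}
Fix $s\geq\theta$ for which Theorem \ref{thm:PS}\eqref{PS:shadow} holds, and let $J$ be a large integer constant. For $|g|\geq2J$, take points $x,x'$ on a geodesic from $e$ to $g$ with $|x|=\lfloor|g|/2\rfloor$ and $|x'|=|x|+J$. By \eqref{eq:gromov}, every $\xi\in O_s(x)$ has $(g\,|\,\xi)\geq|x|-s-\theta$, and every $\xi$ with $(g\,|\,\xi)\geq|x'|$ lies in $O_s(x')$. Thus $2(g\,|\,\xi)-|g|$ is bounded on $O_s(x)\setminus O_s(x')$. If $J$ is large enough, this set has measure $\gg\lambda^{-|g|/2}$. Now \eqref{eq:middle} follows from Theorem \ref{thm:PS}\eqref{PS:conformal}.

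Discard an invariant null subset of $\partial G$, so that the bounds on $D_g$ and the chain rule $D_{gh}(\xi)=D_g(\xi)D_h(g^{-1}\xi)$ hold everywhere. The Maharam extension is the action of $G$ on $\widetilde Y=\partial G\times\R_{>0}$ given by
\[
g^{-1}(\xi,t)=\big(g^{-1}\xi,\,t/D_g(\xi)\big).
\]
It preserves the product of $\nu$ and Lebesgue measure. Let
\[
Y=\{(\xi,t)\colon K^{-1}\leq t\leq2K\},
\]
and let $m$ be the multiple of the product measure with $m(Y)=1$. If $\xi$ lies in the set in \eqref{eq:middle} and $1\leq t\leq2$, then $(\xi,t)\in Y\cap gY$. This proves \eqref{act:mass}.

Now let $y=(\xi,t)\in Y$. For $g\in G(y)$ we have $D_g(\xi)\asymp1$, and so
\begin{equation}\label{eq:horo}
(g\,|\,\xi)=|g|/2+O(1).
\end{equation}
If $g,h\in G(y)$, then \eqref{eq:gromov} and \eqref{eq:horo} give $2(g\,|\,h)\geq\min\{|g|,|h|\}-O(1)$, which is \eqref{act:ultra}.

For \eqref{act:count}, take $x$ on a geodesic ray from $e$ to $\xi$ with $|x|=\lfloor n/2\rfloor$. If $g\in G(y)\cap G_n$, then \eqref{eq:gromov} and \eqref{eq:horo} give $2(x\,|\,g)\geq|g|-O(1)$. Hence $|x^{-1}g|\leq n/2+O(1)$, and we conclude by Theorem \ref{thm:PS}\eqref{PS:growth}.
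\end{proof}

\subsection{A stationary sequence adapted to the set}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
Let $\delta=\ud(A)/2$. Choose radii $n_1<n_2<\cdots$ such that, with $\rho_k=n_k+2K_1$,
\begin{equation}\label{eq:radii}
|A\cap G_{n_k}|\geq\delta|G_{n_k}|\quad\text{and}\quad n_{k+1}\geq2^{k+2}\rho_{k}\qquad\text{for all }k\in\N.
\end{equation}
Put $W_k=\max_{y\in Y}|G(y)\cap G_{\rho_k}|$. By Lemma \ref{lem:action}\eqref{act:count}, we have $W_k\ll\lambda^{n_k/2}$.

For $y\in Y$, define a probability measure $Q_k(y,\cdot)$ on $G$ by giving mass $1/W_k$ to each non-identity element of $G(y)\cap G_{\rho_k}$ and the remaining mass to $e$. Since $e\in G(y)$, we have
\begin{equation}\label{eq:Qlower}
Q_k(y,g)\geq1/W_k\qquad\text{for all }g\in G(y)\cap G_{\rho_k}.
\end{equation}
If $g\in G(y)$, then $g^{-1}\in G(g^{-1}y)$, and so
\begin{equation}\label{eq:reversible}
Q_k(y,g)=Q_k(g^{-1}y,g^{-1}).
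\end{equation}
It follows that the random move $y\mapsto g^{-1}y$, with $g$ drawn from $Q_k(y,\cdot)$, preserves $m|_Y$. Indeed, for bounded measurable $f$ on $Y$, the invariance of $m$ and \eqref{eq:reversible} give
\[
\sum_{g}\int_{Y\cap gY}Q_k(y,g)f(g^{-1}y)\,dm(y)=\sum_g\int_{Y\cap g^{-1}Y}Q_k(y,g^{-1})f(y)\,dm(y)=\int_Yf\,dm.
\]

Take levels $\kappa_i$ as in \eqref{eq:levels}, and an independent point $y_0$ with law $m|_Y$. For $i=0,1,\dots$ in turn, draw $g_i$ from $Q_{\kappa_i}(y_i,\cdot)$ and put $y_{i+1}=g_i^{-1}y_i$. The sequence $(g_i)_{i\geq0}$ is stationary, and we extend it to a stationary sequence indexed by $\Z$. It remains to verify \eqref{eq:essential}.

Let $k$ be large and let $2^k<n\leq2^{k+1}$. Condition on levels $\kappa_0,\dots,\kappa_{n-1}$ for which $\mathcal E_{k,n}$ occurs, say with $\kappa_{i_0}=k$. This does not change the law of $y_0$. We claim that, for $a\in G_{n_k}$ and $y\in Y\cap aY$,
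\begin{equation}\label{eq:spread}
\P\big(g_0\cdots g_{n-1}=a\ \big|\ y_0=y,\ \kappa_0,\dots,\kappa_{n-1}\big)\geq1/W_k.
\end{equation}

Put $y'=a^{-1}y\in Y$. Let $U(u)$ be the probability that the steps with levels $\kappa_0,\dots,\kappa_{i_0-1}$, started from $y$, have product $u$. Let $V(v)$ be the probability that steps with levels $\kappa_{n-1},\dots,\kappa_{i_0+1}$, taken in this reversed order and started from $y'$, have product $v^{-1}$. Both $U$ and $V$ are probability measures on $G$. Suppose that $V(v)>0$, so that $vy'\in Y$. Reversing paths and using \eqref{eq:reversible}, we see that $V(v)$ is also the probability that the steps with levels $\kappa_{i_0+1},\dots,\kappa_{n-1}$, started from $vy'$, have product $v$. The left side of \eqref{eq:spread} therefore equals
\begin{equation}\label{eq:threeparts}
\sum_{u,v}U(u)\,Q_k\big(u^{-1}y,\,u^{-1}av^{-1}\big)\,V(v),
\end{equation}
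where the sum is over the supports of $U$ and $V$.

Take $u,v$ in these supports. Then $|u|,|v|\leq2^{k+1}\rho_{k-1}\leq n_k$ by \eqref{eq:radii}. Both $a^{-1}$ and $v^{-1}$ lie in $G(y')$, so Lemma \ref{lem:action}\eqref{act:ultra} gives $|av^{-1}|\leq n_k+K_1$. Both $u$ and $av^{-1}$ lie in $G(y)$, so a second application gives $|u^{-1}av^{-1}|\leq\rho_k$. Moreover $u^{-1}av^{-1}\in G(u^{-1}y)$, because $vy'\in Y$. By \eqref{eq:Qlower}, the middle factor in \eqref{eq:threeparts} is at least $1/W_k$. This proves \eqref{eq:spread}.

Integrate \eqref{eq:spread} over $y\in Y\cap aY$, and use \eqref{eq:levels} and Lemma \ref{lem:action}\eqref{act:mass}. For all $a\in G_{n_k}$ outside a fixed finite set $F_0$, we obtain
\[
\P(g_0\cdots g_{n-1}=a)\geq\frac{m(Y\cap aY)}{60\,W_k}\gg\lambda^{-n_k}\gg\frac1{|G_{n_k}|}.
\]
Hence there is $c>0$ such that, for every finite $F\subset G$, all large $k$ and all $2^k<n\leq2^{k+1}$,
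\[
\P(g_0\cdots g_{n-1}\in A\setminus F)\geq c\Big(\delta-\frac{|F\cup F_0|}{|G_{n_k}|}\Big).
\]
Letting $k\to\infty$ gives \eqref{eq:essential} with $c\delta$ in place of $\delta$. Proposition \ref{prop:sequence} completes the proof.
\end{proof}

\section{The proof of Theorem \ref{thm:sharp}: limits of the result for balls}\label{sec:sharp}

Both examples are supported on balls whose radii are perfect squares. We use only that the gaps between consecutive squares tend to infinity.

\subsection{Three factors cannot be obtained in free groups}

\begin{proof}[Proof of \eqref{sharp:three} in Theorem \ref{thm:sharp}]
Let $G$ be free of rank $d\geq2$, and let $A$ be the set of elements whose length is a perfect square. A sphere makes up at least $(2d-2)/(2d-1)$ of the corresponding ball, so $\ud(A)\geq2/3$.

Suppose that $B_1B_2B_3\subset A$ with $B_1,B_3$ infinite and $B_2$ non-empty. Choose a sequence $c_i\in B_3$ converging to an end $\eta$ of the Cayley tree, and let
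\[
\beta(x)=\lim_{i\to\infty}\big(|x^{-1}c_i|-|c_i|\big)=|x|-2(x\,|\,\eta)
\]
be the associated Busemann function. For $u,u'\in B_1B_2$, the squares $|uc_i|$ and $|u'c_i|$ tend to infinity and differ by at most $|u|+|u'|$, so they are eventually equal. Thus $\beta$ is constant on $(B_1B_2)^{-1}$.

Fix $g\in B_2$, and let $b$ run through a sequence of distinct elements of $B_1$. Then $|g^{-1}b^{-1}|\to\infty$ while $\beta(g^{-1}b^{-1})$ stays constant, so $(g^{-1}b^{-1}\,|\,\eta)\to\infty$. In other words, $b^{-1}\to g\eta$. It follows that $g\eta=h\eta$ for all $g,h\in B_2$.

The element $z=h^{-1}g$ therefore fixes $\eta$. Also $\beta(zx)=\beta(x)$ for $x=g^{-1}b^{-1}$ with $b\in B_1$, since $zx=h^{-1}b^{-1}$. On the other hand, a non-trivial element of $G$ translates an axis in the tree by a positive distance. If it fixes $\eta$, then $\eta$ is an end of that axis, and the element changes $\beta$ at every point by plus or minus that distance. So $z=e$, and $|B_2|=1$.
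\end{proof}

\subsection{Two factors cannot be obtained in all finitely generated groups}

\begin{proof}[Proof of \eqref{sharp:two} in Theorem \ref{thm:sharp}]
Let $H$ be the lamplighter group, with the lamps placed on the edges of the line $\Z$. Its elements are the pairs $(f,k)$, where $f$ is a finite set of edges and $k\in\Z$, with multiplication
\[
(f,k)(f',k')=\big(f\,\triangle\,(f'+k),\,k+k'\big).
\]
Let $\Sigma$ be the set of the four elements that move one step to the left or right, with or without switching the lamp on the edge crossed. It is a symmetric generating set.

Consider a word of length at most $n$ that represents $(f,k)$. The corresponding walk on $\Z$ visits an interval $[\min\{0,k\}-i,\max\{0,k\}+j]$ with $i,j\geq0$ and $|k|+2i+2j\leq n$, and $f$ consists of edges of this interval. Hence the ball $H_n$ satisfies
\[
|H_n|\leq\sum_{i,j\geq0}\ \sum_{|k|\leq n-2i-2j}2^{|k|+i+j}\leq\sum_{i,j\geq0}4\cdot2^{n-i-j}=16\cdot2^n.
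\]
Let $H_n^+\subset H_n$ consist of the $2^n$ elements $(f,n)$ in which $f$ is a set of edges of $[0,n]$.

Let $F$ be a free group of rank $2$, with standard symmetric generating set $\Sigma'$ and balls $F_n$. The group $G=H\times F$ is non-amenable. For the generating set $(\Sigma\cup\{e\})\times(\Sigma'\cup\{e\})$, its balls are $G_n=H_n\times F_n$. The set
\[
A=\bigcup_{n\in\N}H_{n^2}^+\times F_{n^2}
\]
therefore has $\ud(A)\geq1/16$.

Let $\sigma\colon G\to\Z$ be the homomorphism $((f,k),x)\mapsto k$. It maps $A$ into the squares, and its restriction to $A$ has finite fibres. Suppose that $BC\subset A$ with $B$ infinite, and let $c,c'\in C$. As $b$ ranges over $B$, the square $\sigma(bc)$ takes arbitrarily large values, and it differs from the square $\sigma(bc')$ by the fixed amount $\sigma(c)-\sigma(c')$. This amount must be zero, so $\sigma$ is constant on $C$. For any $b\in B$, the set $bC$ then lies in a single fibre of $\sigma|_A$. Hence $C$ is finite.
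\end{proof}

\end{document}
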